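\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem*{ntn}{Notation}

\newcommand{\gap}{\vspace{1ex}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Orl}{\mathcal{O}_\Lambda}
\newcommand{\co}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cs}{C${}^*$}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Quantization by Counting Dimensions]{Quantization of Equivariant
Vector Bundles by Counting Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Hawkins's theorem that every equivariant vector
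bundle over an integral coadjoint orbit of a compact, semisimple group has
an equivariant quantization by explicit modules. The projections that define
these modules are compared with Toeplitz operators, and Schur's lemma reduces
the comparison to the Weyl dimension formula. The quantization of the orbit
itself is derived along the way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The functions on a coadjoint orbit are approximated by the matrices on a
sequence of larger and larger irreducible representations. To do geometry
with such an approximation, one also needs to approximate vector bundles.
Hawkins \cite{haw1} gave a meaning to this, and found that each irreducible
equivariant bundle corresponds to a sequence of spaces of rectangular
matrices.

These spaces are easy to write down. Each is cut out of a free module by an
invariant projection $Q_N$. The difficulty is to show that the $Q_N$'s have
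a classical limit in operator norm, and that this limit is the right bundle.

My purpose is to do this by counting dimensions. Schur's lemma bounds the
norm of an invariant operator by its normalized Hilbert--Schmidt norm, with
a constant independent of $N$. If $T_N$ is the Toeplitz operator of the
expected limit, it is therefore enough to estimate $\tr Q_N$,
$\tr Q_NT_N$ and $\tr T_N^2$. Each is controlled by the dimension of one
irreducible representation, and the leading terms cancel. The argument uses
no differential operators, no holomorphic sections and no asymptotic
expansions of kernels.
\gap

Section \ref{definitions} recalls the definitions, and Section
\ref{homogeneous} states the theorem. The two tools are in Section
\ref{tools}. I use them to quantize the orbit in Section \ref{orbits} and
the bundles in Section \ref{bundles}, which completes the proof. No result
about quantization is assumed. The textbook representation theory that I
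need is listed in Appendix \ref{review}.

The remaining sections are supplements. Section \ref{further} recovers
uniqueness and the descriptions by direct and inverse systems. Section
\ref{sphere} works out the case of $S^2$, and Section \ref{final} compares
the proof with earlier work.

\section{Quantized Spaces and Bundles}
\label{definitions}
\begin{ntn}
Representations are unitary and finite-dimensional unless they are spaces of
functions. For sequences of vectors or operators, $a_N\approx b_N$ means
$\norm{a_N-b_N}\to0$. The norm of an operator is always the operator norm.
\end{ntn}

The definitions are those of \cite{haw1}. Let $\A_N=\End\Hi_N$, for
$N\geq1$, be matrix algebras. Let $\AA_b$ be the \cs-algebra of bounded
sequences $a_N\in\A_N$, and $\AA_0$ the ideal of sequences with
$a_N\approx0$. A \emph{general quantization} of a compact space $M$ is a
unital \cs-algebra $\AA_0\subset\AA\subset\AA_b$ with a surjective
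$*$-homomorphism $\Po:\AA\to\C(M)$ such that
$\norm{a_N}\to\norm{\Po(a)}$. Thus $\AA$ is the algebra of sections of a
continuous field over $\{1,2,\dots,\infty\}$, and $\ker\Po=\AA_0$.

A \emph{quantization} of a complex vector bundle $V$ over $M$ is a finitely
generated, projective $\AA$-module whose push-forward by $\Po$ is the module
of continuous sections of $V$. When a compact group $G$ acts on everything,
an \emph{equivariant} quantization is one of the form
\[
\VV=[\AA\otimes F^*]\cdot Q ,
\]
where $F$ is a representation, $Q\in\AA\otimes\End F$ is an invariant
projection, and the push-forward is identified with the sections of $V$
equivariantly.

Write $Q_\infty=\Po(Q)$; here and below, maps are applied to matrices entry
by entry. An element of $\A_N\otimes F^*$ is an operator
$\Hi_N\otimes F\to\Hi_N$. The fiber of $\VV$ at $N$, and the fiber at
$x\in M$ of the bundle that $\VV$ quantizes, are therefore
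\begin{equation}
V_N=\Hom(\im Q_N,\Hi_N),\qquad V_x=\bigl(\im Q_\infty(x)\bigr)^* .
\label{fibers}
\end{equation}

\section{Coadjoint Orbits and Their Bundles}
\label{homogeneous}
\begin{ntn}
$G$ is a compact, simply connected, semisimple Lie group, with Haar measure
of mass $1$. Fix a dominant weight $\Lambda\neq0$. Its coadjoint orbit is
$\Orl=G/H\subset\g^*$, with basepoint $o=\Lambda$.

The irreducible representations of $G$ and of $H$ with highest weight
$\lambda$ are $(\lambda)$ and $[\lambda]$. Each is taken to be $0$ if
$\lambda$ is not dominant for the group concerned. A unit highest weight
vector is $\Psi^\lambda\in[\lambda]\subset(\lambda)$. The linear involution
$\lambda\mapsto\lambda^*$ is defined by $(\lambda^*)=(\lambda)^*$.

Put $\Hi_N=(N\Lambda)$, $d_N=\dim\Hi_N$ and $\Psi_N=\Psi^{N\Lambda}$. I
realize $\Hi_N$ inside $\Hi_1^{\otimes N}$, with
$\Psi_N=\Psi_1^{\otimes N}$ and $\Hi_0=\co$.
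\end{ntn}

An element $\eta\in\g$ gives a linear function $x_\eta$ on $\Orl$ and a
self-adjoint generator $J_\eta$ on each $\Hi_N$. Let $X_\eta$ be the sequence
$N^{-1}J_\eta\in\A_N$.

An equivariant bundle over $G/H$ is determined by its fiber $W$ at $o$,
which can be any representation of $H$. The bundle is written $W\times_HG$.

\begin{thm}[Hawkins]
The \cs-algebra $\AA$ generated by the $X_\eta$ is a general quantization of
$\Orl$, with $\Po(X_\eta)=x_\eta$. For every weight $\lambda$, the bundle
\[
V^\lambda=[\lambda^*]^*\times_HG
\]
has an equivariant quantization $\VV^\lambda$ whose fiber at every $N$ is
\[
V^\lambda_N=(N\Lambda)\otimes(N\Lambda^*+\lambda).
\]
Consequently, every equivariant vector bundle over $\Orl$ can be
equivariantly quantized.
\end{thm}

\section{Two Tools}
\label{tools}
\subsection{Schur's lemma}
\emph{Let $E$ be an irreducible representation of $G$ and $\Phi\in E$ a unit
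vector. Let $F$ be a representation with orthonormal basis $\{v_j\}$. Then
any equivariant linear map $B$ from $E\otimes F$ to another representation
satisfies}
\begin{equation}
\frac{\norm{B}^2}{\dim F}\;\leq\;\frac{\tr B^*B}{\dim E}
\;=\;\sum_j\norm{B(\Phi\otimes v_j)}^2 .
\label{schur}
\end{equation}

To prove this, put $B_j\xi=B(\xi\otimes v_j)$. The operator
$\sum_jB_j^*B_j$ does not depend on the basis, so it commutes with $G$ and
is a scalar $c$. Its normalized trace and its expectation in $\Phi$ both
equal $c$, which is the equality. Also $\norm{B_j}^2\leq c$, so
$\norm B^2=\norm{\sum_jB_jB_j^*}\leq c\dim F$.

The constant does not involve $E$. So, suppose that $F$ is fixed, that the
$E_N$ are irreducible with unit vectors $\Phi_N$, and that
$D_N:F\to\Hom(E_N,\Hi_N)$ are equivariant linear maps. Taking
$B(\xi\otimes v)=D_N(v)\xi$ gives
\begin{equation}
D_N(v)\Phi_N\approx0\ \text{ for all }v
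\quad\Longrightarrow\quad
D_N(v)\approx0\ \text{ for all }v .
\label{test}
\end{equation}

\subsection{Weyl's formula}
Let $\nu$ be an $H$-dominant weight, and $\rho$ half the sum of the positive
roots. The Weyl dimension formula, for $G$ and then for $H$
(App.~\ref{review}), gives
\begin{equation}
\frac{\dim(N\Lambda+\nu)}{d_N}
=\prod_{\alpha>0}\frac{(N\Lambda+\nu+\rho,\alpha)}{(N\Lambda+\rho,\alpha)}
\longrightarrow
\prod_{\alpha>0,\;\alpha\perp\Lambda}\frac{(\nu+\rho,\alpha)}{(\rho,\alpha)}
=\dim[\nu].
\label{weyl}
\end{equation}
In particular $d_{N-k}/d_N\to1$ for fixed $k$. The same formula shows that
$d_N$ is a polynomial in $N$.

\section{Quantization of the Orbit}
\label{orbits}
\subsection{Toeplitz operators}
Let $e_N$ be the projection onto $\co\Psi_N$. For $f\in\C(\Orl)$, define
\[
P_N(f)=d_N\int_G f(go)\;g\,e_N\,g^{-1}\,dg .
\]
By Schur orthogonality, $(S_N\xi)(g)=\sqrt{d_N}\,\langle g\Psi_N|\xi\rangle$
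defines an isometry $S_N:\Hi_N\to L^2(G)$, and $P_N(f)=S_N^*fS_N$. Hence the
equivariant map $P_N$ is unital, $*$-preserving and norm-contracting.
Moreover,
\[
\norm{P_N(f)\Psi_N-f(o)\Psi_N}^2\leq
\int_G|f(go)-f(o)|^2\;d_N\,|\langle g\Psi_1|\Psi_1\rangle|^{2N}\,dg .
\]
The density $d_N|\langle g\Psi_1|\Psi_1\rangle|^{2N}$ has mass $1$. It tends
to $0$ uniformly outside any neighborhood of $H$, because $d_N$ is a
polynomial and $|\langle g\Psi_1|\Psi_1\rangle|<1$ for $g\notin H$.
Therefore
\begin{equation}
P_N(f)\Psi_N\approx f(o)\Psi_N .
\label{peak}
\end{equation}

Let $F$ be the space of polynomial functions on $\Orl$ of at most some fixed
degree. On $F\otimes F$, define
$D_N(f\otimes f')=P_N(f)P_N(f')-P_N(ff')$. By \eqref{peak}, this satisfies
the hypothesis of \eqref{test} with $\Phi_N=\Psi_N$. So
\[
P_N(f)P_N(f')\approx P_N(ff')
\]
for polynomials, and by density for all continuous functions. Applying
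\eqref{peak} to the translates of $f$ gives
$\liminf\norm{P_N(f)}\geq\norm f$, so $\norm{P_N(f)}\to\norm f$.

The $P_N$'s thus induce an isometric $*$-homomorphism
$\C(\Orl)\to\AA_b/\AA_0$. It follows that
\begin{equation}
\AA:=\{a\in\AA_b\mid a_N\approx P_N(f)\text{ for some }f\in\C(\Orl)\},
\qquad\Po(a):=f,
\label{algebra}
\end{equation}
is a general quantization of $\Orl$.

\subsection{Generators}
It remains to see that this is the algebra named in the theorem. On
$\Hi_1^{\otimes N}$, the operator $N^{-1}J_\eta$ is the average of $N$
copies of $J_\eta$, each with expectation $x_\eta(o)$ in $\Psi_N$. The cross
terms vanish, and so
\[
\norm{N^{-1}J_\eta\Psi_N-x_\eta(o)\Psi_N}^2
=N^{-1}\norm{J_\eta\Psi_1-x_\eta(o)\Psi_1}^2 .
\]
Now \eqref{peak} and \eqref{test}, with $F=\g\otimes\co$, give
$N^{-1}J_\eta\approx P_N(x_\eta)$. That is, $X_\eta\in\AA$ and
$\Po(X_\eta)=x_\eta$.

The quadratic Casimir of the $X_\eta$ is the sequence of distinct scalars
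$(\Lambda,\Lambda)+2(\Lambda,\rho)/N$. By functional calculus, the
\cs-algebra generated by the $X_\eta$ contains $1$ and the unit of each
$\A_N$. By irreducibility it then contains each $\A_N$, and hence $\AA_0$.
By the Stone--Weierstrass theorem it is all of $\AA$.

\section{Quantization of the Bundles}
\label{bundles}
\begin{ntn}
Put $\nu=\lambda^*$, and assume until Section \ref{allowed} that $\nu$ is
$H$-dominant. Let $k\geq0$ be the least integer for which
$\mu=k\Lambda+\nu$ is dominant. Choose an orthonormal basis
$b_1=\Psi_k,b_2,\dots$ of $\Hi_k$, with dual basis $\{b_i^*\}$. Let
\[
F=\Hi_k^*\otimes(\mu),\qquad W=b_1^*\otimes[\mu]\subset F .
\]
As a representation of $H$, $W\cong[-k\Lambda]\otimes[\mu]=[\nu]$. Let $r$
be its dimension, and $q\in\End F$ the projection onto it.
\end{ntn}

\subsection{The projections}
For $N\geq k$, let $\Pi:\Hi_{N-k}\otimes\Hi_k\to\Hi_N$ be the orthogonal
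projection. Moving $\Hi_k$ to the other side gives an equivariant map
\[
R_N:\Hi_{N-k}\to\Hi_N\otimes\Hi_k^*,\qquad
R_N\xi=\sum_i\Pi(\xi\otimes b_i)\otimes b_i^* .
\]
Put $u_N=R_N\Psi_{N-k}$. The first term of this sum is
$\Psi_N\otimes b_1^*$, and the equality in \eqref{schur} can be applied to
$B=\Pi$. This gives
\begin{equation}
\langle\Psi_N\otimes b_1^*|u_N\rangle=1,\qquad
\norm{u_N}^2=\sum_i\norm{\Pi(\Psi_{N-k}\otimes b_i)}^2=\frac{d_N}{d_{N-k}} .
\label{u}
\end{equation}

Like $\Psi_{N-k}$, the vector $u_N$ is a highest weight vector on which $H$
acts by a character. So $u_N\otimes\Psi^\mu$ is a highest weight vector of
weight $N\Lambda+\nu$. It generates a subrepresentation
\[
E_N\subset\Hi_N\otimes F,\qquad E_N\cong(N\Lambda+\nu),
\]
which contains $u_N\otimes[\mu]$. Let $Q_N$ be the projection onto $E_N$.
For $N<k$ we have $(N\Lambda+\nu)=0$, and I put $Q_N=0$.

\subsection{Convergence}
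The expected limit is the projection-valued function
$Q_\infty(go)=gqg^{-1}$. Its Toeplitz operator
\[
T_N=P_N(Q_\infty)=d_N\int_G g\,(e_N\otimes q)\,g^{-1}\,dg
\]
is invariant and satisfies $0\leq T_N\leq1$. Hence
\[
\tr T_N^2\leq\tr T_N=r\,d_N .
\]

Let $y$ run through an orthonormal basis of $[\mu]$. The projection $Q_N$ is
invariant, and it dominates the projection onto each vector $u_N\otimes y$.
So, by \eqref{u},
\[
\tr Q_NT_N=d_N\sum_y\norm{Q_N(\Psi_N\otimes b_1^*\otimes y)}^2
\geq\frac{r\,d_N}{\norm{u_N}^2}=r\,d_{N-k} .
\]

Finally, $\tr Q_N^2=\dim(N\Lambda+\nu)$. Insert these three traces into
\eqref{schur}, with $B=Q_N-T_N$. For all $N\geq k$,
\begin{equation}
\norm{Q_N-T_N}^2\leq\dim F\cdot
\frac{\dim(N\Lambda+\nu)-2r\,d_{N-k}+r\,d_N}{d_N} .
\label{main}
\end{equation}
By \eqref{weyl}, the fraction tends to $r-2r+r=0$. In view of
\eqref{algebra}, \emph{the sequence $Q=(Q_N)$ is an invariant projection in
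$\AA\otimes\End F$, and $\Po(Q)=Q_\infty$.}

\subsection{Identification of the modules}
\label{allowed}
Define $\VV^\lambda=[\AA\otimes F^*]\cdot Q$. This module is finitely
generated, projective and equivariant. By \eqref{fibers}, its fiber at $N$
is
\[
\Hom\bigl((N\Lambda+\nu),(N\Lambda)\bigr)
=(N\Lambda)\otimes(N\Lambda^*+\lambda),
\]
and it quantizes the equivariant bundle whose fiber at $o$ is
$W^*=[\lambda^*]^*$. That bundle is $V^\lambda$.

If $\nu$ is not $H$-dominant, then no $N\Lambda+\nu$ is dominant. In that
case $V^\lambda$ and all the $V_N^\lambda$ vanish, and $\VV^\lambda=0$ will
do.

Every representation of $H$ is a direct sum of representations $[\nu]^*$.
Every equivariant bundle is therefore a direct sum of $V^\lambda$'s, and is
quantized by the corresponding sum of $\VV^\lambda$'s. This completes the
proof of the theorem.

\section{Further Properties}
\label{further}
\subsection{Uniqueness}
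\emph{Two equivariant quantizations of the same bundle have equivariantly
isomorphic fibers for all large $N$.}

By passing to a direct sum, we can describe them by projections $Q$ and $Q'$
with the same $F$. There is an $H$-equivariant partial isometry $z$ from
$\im Q_\infty(o)$ onto $\im Q'_\infty(o)$. Put $Z_\infty(go)=gzg^{-1}$ and
$Z_N=Q_N'P_N(Z_\infty)Q_N$. Since $\Po$ is a homomorphism,
$Z_N^*Z_N\approx Q_N$ and $Z_NZ_N^*\approx Q'_N$. Once both errors are less
than $1$, the invariant operator $Z_N$ maps $\im Q_N$ bijectively onto
$\im Q'_N$.

\subsection{Direct systems}
\begin{ntn}
Put $w=b_1^*\otimes\Psi^\mu$. For $y\in[\mu]$, put
$j_Ny=u_N\otimes y/\norm{u_N}$, and let $\Phi_N=j_N\Psi^\mu$. For
$N\geq m\geq k$, embed $E_N$ in $\Hi_{N-m}\otimes E_m$ by
$\Phi_N\mapsto\Psi_{N-m}\otimes\Phi_m$. An element of
$V^\lambda_N=\Hom(E_N,\Hi_N)$ is extended by $0$ to $\Hi_N\otimes F$.
\end{ntn}

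The highest weight space of $E_N$ is one-dimensional, so \eqref{u} gives the
following identities for $y=\Psi^\mu$. The action of $H$ extends them to all
$y\in[\mu]$:
\begin{equation}
Q_N(\Psi_N\otimes b_1^*\otimes y)=j_Ny/\norm{u_N},\qquad
j_Ny=\Psi_{N-m}\otimes j_my .
\label{j}
\end{equation}

The direct system of \cite{haw1} carries $\psi\in V^\lambda_m$ to
$\psi_N=\Pi(1\otimes\psi)|_{E_N}$, where $\Pi$ now projects
$\Hi_{N-m}\otimes\Hi_m$ onto $\Hi_N$. \emph{These sequences lie in
$\VV^\lambda$ and generate it.}

Define $s_\psi\in\C(\Orl)\otimes F^*$ by
$s_\psi(go)(v)=\norm{u_m}\,\langle g\Psi_m|\psi(g\Psi_m\otimes v)\rangle$.
Equation \eqref{u}, with $m$ in place of $k$, shows that
$\Pi(\Psi_{N-m}\otimes\xi)\approx\langle\Psi_m|\xi\rangle\Psi_N$ for
$\xi\in\Hi_m$. It also shows that $\Phi_N\approx\Psi_N\otimes w$. With
\eqref{j} and \eqref{peak}, this gives
\[
\psi_N\Phi_N\approx\langle\Psi_m|\psi\Phi_m\rangle\Psi_N
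=s_\psi(o)(w)\,\Psi_N\approx P_N(s_\psi)\Phi_N .
\]
By \eqref{test}, $\psi_N\approx P_N(s_\psi)Q_N$, so the sequence lies in
$\VV^\lambda$.

For $m=k$ we have $V^\lambda_k\cong\Hom((\mu),\Hi_k)=F^*$, and the
definition of $R_N$ gives $\psi_N=\norm{u_N}\,(1\otimes\psi)Q_N$. Since
$\norm{u_N}\to1$, these are the standard generators of
$[\AA\otimes F^*]\cdot Q$, multiplied by an invertible element of $\AA$.

When $\lambda=0$, this is the direct system for the algebras. The $s_\psi$
then include all polynomials, because compressing
$J_{\eta_1}\otimes\dots\otimes J_{\eta_m}$ to $\Hi_m$ gives
$s_\psi=x_{\eta_1}\cdots x_{\eta_m}$. So the sequences that eventually follow
the direct system are dense in $\AA$.

\subsection{Inverse systems}
Put $t_N=(d_N\dim E_N)^{1/2}$. For $N>k$, the map
$\pi_N:V^\lambda_N\to V^\lambda_{N-1}$ of the inverse system is
$t_{N-1}/t_N$ times the partial trace over $\Hi_1$. Let $s$ be a continuous
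section of $V^\lambda$, and write
$s(go)=\langle g(b_1^*\otimes y(g))|$ with $y(g)\in[\mu]$. By \eqref{j},
\[
P_N(s)Q_N=\frac{d_N}{\norm{u_N}}
\int_G|g\Psi_N\rangle\langle g\,j_Ny(g)|\,dg ,
\]
and the partial trace takes the integral for $N$ to the integral for $N-1$.
The sequence $\kappa_NP_N(s)Q_N$ is therefore compatible with the $\pi_N$'s,
where $\kappa_N=t_N\norm{u_N}/(d_N\sqrt r)$. By \eqref{weyl},
$\kappa_N\to1$. So \emph{$\VV^\lambda$ consists of these compatible
sequences plus the sequences that tend to $0$.} The inverse limit has to be
understood in this sense, since bounded measurable sections also give
compatible sequences.

\section{The Example of the 2-sphere}
\label{sphere}
Take $G=\mathrm{SU}(2)$, label weights by half-integers, and let
$\Lambda=\frac12$. Then $\Orl=S^2$, $d_N=N+1$ and $r=1$. For $\nu\geq0$ we
have $k=0$, and $E_N$ is the top summand of $(\frac N2)\otimes(\nu)$. For
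$\nu<0$ we have $k=2|\nu|$, and $E_N$ is the bottom summand of
$(\frac N2)\otimes(|\nu|)$. In both cases \eqref{main} reads
\[
\norm{Q_N-T_N}^2\leq\frac{2|\nu|\,(2|\nu|+1)}{N+1} .
\]

This example also shows that an estimate is needed. The argument in the
preprint version of \cite{haw1} goes through an exact recursion, by which
the direct system takes $Q_N$ to $Q_{N+1}$. The direct system preserves the
compression of an operator to $\Psi_N\otimes F$. For $\nu=\frac12$, the
compression of $Q_N$ fixes $\Psi_N\otimes w$ and has trace $(N+2)/(N+1)$ by
\eqref{schur}, so its eigenvalues are $1$ and $1/(N+1)$. These depend on
$N$, and so the recursion is not exact. Nothing above relies on it.

\section{Concluding Remarks}
\label{final}
The theorem, the definitions, and the idea of using an invariant projection
onto one irreducible summand are all due to Hawkins \cite{haw1}. In
\cite{haw2} he quantized arbitrary smooth bundles over compact K\"ahler
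manifolds. Together with the Borel--Weil theorem, that gives another route
to the modules $V_N^\lambda$. It rests on a spectral gap for twisted
Dolbeault operators, and on a comparison of their kernels for different
connections. That method covers many more bundles than mine. In the
equivariant case, \eqref{main} takes the place of all of its analysis. Lifts
of projections over coadjoint orbits are also studied by Andersson
\cite{and}, and algebraic quantizations of the same bundles by Donin and
Mudrov \cite{d-m}.
\gap

The argument nearest to Section \ref{bundles} is that of Rieffel \cite{rie}
for $\mathrm{SU}(2)$. He shows, by computing its coefficients, that a highest
weight vector in a tensor product is close to an elementary tensor. He
expected the corresponding calculation for general $G$ to be difficult. Here
it is replaced by \eqref{u}. His results also concern quantum metrics, which
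I have not considered. Related asymptotics of highest weight vectors, for
quantum groups as well, are studied by Bhattacharjee, Giselsson and
Neshveyev \cite{b-g-n}, who also use Schur's lemma to reduce invariant
elements to scalars.

The use of the ratio $d_{N-k}/d_N$ to control an error comes from the quantum
de Finetti theorem of Christandl, K\"onig, Mitchison and Renner
\cite{c-k-m-r}. What I have added is its combination with \eqref{schur} and
the three traces in \eqref{main}.
\gap

The maps $P_N$ go back to Berezin \cite{ber} and Perelomov \cite{per}. The
concentration of the density in Section \ref{orbits} is standard; see
\cite{sim,lan,d-h}. The quantization of the orbit is treated in
\cite{haw1,lan}, in both cases by a local analysis of the kernel. With
\eqref{test}, it is enough to test products on the single vector $\Psi_N$.
\gap

In summary, the modules $(N\Lambda)\otimes(N\Lambda^*+\lambda)$ quantize the
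bundle $[\lambda^*]^*\times_HG$ because the ratio of
$\dim(N\Lambda+\lambda^*)$ to $\dim(N\Lambda)$ tends to the rank of that
bundle, and Schur's lemma turns this into convergence in norm.

\appendix
\section{Facts from Representation Theory}
\label{review}
The following facts are standard; see \cite[Ch.~IV, V]{kna}. Fix a maximal
torus, a system of positive roots, and an invariant inner product on $\g$.

The group $H$ is connected and contains the maximal torus. Its roots are the
roots orthogonal to $\Lambda$, and its simple roots are simple roots of $G$.
A weight $\nu$ is $H$-dominant if $(\nu,\alpha)\geq0$ for every positive
root $\alpha\perp\Lambda$. These weights label the irreducible
representations of $H$. All other positive roots have $(\Lambda,\alpha)>0$.
So $N\Lambda+\nu$ is dominant for some $N$ precisely when $\nu$ is
$H$-dominant, and it then remains dominant as $N$ increases.

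A nonzero vector of weight $\lambda$ that is killed by all positive root
vectors generates a copy of $(\lambda)$ under $G$, and a copy of $[\lambda]$
under $H$. In particular, $\Psi^\lambda\otimes\Psi^\mu$ generates a copy of
$(\lambda+\mu)$. The representation $[\Lambda]$ is one-dimensional, and
$[n\Lambda]\otimes[\nu]=[n\Lambda+\nu]$ for every integer $n$.

We have $\langle\Psi_1|J_\eta\Psi_1\rangle=\Lambda(\eta)$. Any $g$ that
preserves the line $\co\Psi_1$ therefore fixes $\Lambda$. Hence
$|\langle g\Psi_1|\Psi_1\rangle|=1$ precisely for $g\in H$.

For dominant $\lambda$, the quadratic Casimir acts on $(\lambda)$ as
$(\lambda,\lambda+2\rho)$, and
\[
\dim(\lambda)=\prod_{\alpha>0}\frac{(\lambda+\rho,\alpha)}{(\rho,\alpha)} .
\]
The same dimension formula holds for $H$, with its own positive roots and
their half-sum $\rho_H$. There $\rho_H$ can be replaced by $\rho$, since both
pair to $1$ with every simple coroot of $H$.

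\section*{Notation}
\begin{tabular}{rl}
$\approx$ & The difference tends to $0$ in norm. Sec.~\ref{definitions}.\\
$\AA$, $\Po$ & The quantization of $\Orl$ and its limit map. \eqref{algebra}.\\
$(\lambda)$, $[\lambda]$ & Irreducible representations of $G$ and $H$. Sec.~\ref{homogeneous}.\\
$\Hi_N$, $d_N$, $\Psi_N$ & $(N\Lambda)$, its dimension and highest weight vector. Sec.~\ref{homogeneous}.\\
$P_N$ & The Toeplitz map. Sec.~\ref{orbits}.\\
$\nu$, $k$, $\mu$ & $\nu=\lambda^*$, and $\mu=k\Lambda+\nu$ is dominant. Sec.~\ref{bundles}.\\
$W$, $r$, $q$ & The copy of $[\nu]$ in $F$, its dimension and projection. Sec.~\ref{bundles}.\\
$E_N$, $Q_N$ & The copy of $(N\Lambda+\nu)$ and its projection. Sec.~\ref{bundles}.\\
$T_N$ & $P_N(Q_\infty)$. Sec.~\ref{bundles}.
\end{tabular}

\begin{thebibliography}{99}
\bibitem{and} A.~Andersson, \emph{Quantization of Yang--Mills metrics on
holomorphic vector bundles}, arXiv:1903.05342.

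\bibitem{ber} F.~A.~Berezin, \emph{General concept of quantization}, Comm.
Math. Phys. \textbf{40} (1975), 153--174.

\bibitem{b-g-n} S.~Bhattacharjee, O.~Giselsson, S.~Neshveyev, \emph{Cartan
subproduct systems}, arXiv:2512.17690.

\bibitem{c-k-m-r} M.~Christandl, R.~K\"onig, G.~Mitchison, R.~Renner,
\emph{One-and-a-half quantum de Finetti theorems}, Comm. Math. Phys.
\textbf{273} (2007), 473--498; quant-ph/0602130.

\bibitem{d-h} M.~Dawson, Y.~Hern\'andez-Eliseo, \emph{A
representation-theoretic approach to Toeplitz quantization on flag
manifolds}, J. Funct. Anal. \textbf{288} (2025); arXiv:2406.10804.

\bibitem{d-m} J.~Donin, A.~Mudrov, \emph{Dynamical Yang--Baxter equation and
quantum vector bundles}, math/0306028.

\bibitem{haw1} E.~Hawkins, \emph{Quantization of equivariant vector bundles},
Comm. Math. Phys. \textbf{202} (1999), 517--546; q-alg/9708030.

\bibitem{haw2} E.~Hawkins, \emph{Geometric quantization of vector bundles},
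math/9808116.

\bibitem{kna} A.~W.~Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed.,
Birkh\"auser, 2002.

\bibitem{lan} N.~P.~Landsman, \emph{Strict quantization of coadjoint orbits},
J. Math. Phys. \textbf{39} (1998), 6372--6383; math-ph/9807027.

\bibitem{per} A.~M.~Perelomov, \emph{Coherent states for arbitrary Lie
group}, Comm. Math. Phys. \textbf{26} (1972), 222--236.

\bibitem{rie} M.~A.~Rieffel, \emph{Vector bundles for ``Matrix algebras
converge to the sphere''}, J. Geom. Phys. \textbf{132} (2018), 181--204;
arXiv:1711.04054.

\bibitem{sim} B.~Simon, \emph{The classical limit of quantum partition
functions}, Comm. Math. Phys. \textbf{71} (1980), 247--276.
\end{thebibliography}

\end{document}
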